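\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\be}{\boldsymbol{e}}
\newcommand{\bn}{\boldsymbol{n}}
\newcommand{\bN}{\boldsymbol{N}}
\newcommand{\legendre}[2]{\genfrac{(}{)}{}{}{#1}{#2}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{conjecture}[lemma]{Conjecture}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{A short proof of the multi-height count of quaternion extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
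We give a short proof of Hansen's asymptotic formula for the number of $Q_8$-extensions of $\QQ$ with bounded multi-heights, including the version with prescribed behaviour at $2$. The formula holds in boxes of any shape and saves a power of the shortest side. A single dyadic estimate, based on the P\'olya--Vinogradov inequality, covers all shapes at once and allows any exponent below $1/12$ in the saving.
\end{abstract}
\maketitle

\section{Introduction}

Malle's conjecture \cite{Mal02,Mal04} predicts how the number of field extensions with a given Galois group $G$ grows with the discriminant. It holds for abelian groups by work of Wright \cite{Wri89}, and for many nilpotent groups, the quaternion group among them, by work of Koymans and Pagano \cite{KP23}.

A finer question was raised by Ellenberg and Venkatesh \cite[Question 4.5]{EV05} and developed by Gundlach \cite{Gun22}. Over $\QQ$, one sorts the tamely ramified primes by the conjugacy class of their inertia group and multiplies the primes in each class. This gives several heights $h_1,\dots,h_\ell$, which are bounded independently of each other.

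\begin{conjecture}[{\cite[Conjecture 1.5]{Gun22}}]\label{conj}
Let $0<\delta<1$. As $\min_r X_r\to\infty$, the number of $G$-extensions with $\delta X_r<h_r\le X_r$ for every $r$ is asymptotic to a positive constant times $X_1\cdots X_\ell$.
\end{conjecture}

Gundlach settled the abelian case, and Shankar and Thorne \cite{ST24} obtained results of this kind for $S_3$. Hansen and Zanoli \cite{HZ25} treated $D_4$ when each $X_r$ exceeds a fixed power of the logarithm of the largest one. For general groups of nilpotency class two, Alberts and Bucur \cite{AB26} count by monomials in the heights, assuming bounds of Lindel\"of type. Recently Hansen \cite{Han26} proved Conjecture~\ref{conj} for
\[
Q_8=\{\pm1,\pm i,\pm j,\pm k\},
\]
with no restriction on the $X_r$. The purpose of this paper is to give a simpler proof of Hansen's result.

Write $\Gamma_F$ for the absolute Galois group of a field $F$. A \emph{$Q_8$-extension} is a continuous surjective homomorphism $\varphi:\Gamma_\QQ\to Q_8$. It has four heights $h_x(\varphi)$, $x\in\{-1,i,j,k\}$; see Definition~\ref{def:heights}. For positive reals $X_{-1},X_i,X_j,X_k$ put
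\[
\Pi=X_{-1}X_iX_jX_k,\qquad Y=\min\{X_{-1},X_i,X_j,X_k\},\qquad
\mathfrak S=\prod_{p>2}\Big(1-\frac1p\Big)^4\Big(1+\frac4p\Big).
\]

\begin{theorem}\label{thm1}
Let $0<\Delta<1/12$. The number of $Q_8$-extensions $\varphi$ with $h_x(\varphi)\le X_x$ for all $x\in\{-1,i,j,k\}$ is
\[
\frac78\,\mathfrak S\,\Pi+O_\Delta\big(\Pi\,Y^{-\Delta}\big).
\]
\end{theorem}

As in \cite{Han26}, this follows from a refinement at the prime $2$. We choose an embedding $\overline\QQ\hookrightarrow\overline{\QQ}_2$ and so regard $\Gamma_{\QQ_2}$ as a subgroup of $\Gamma_\QQ$.

\begin{theorem}\label{thm2}
Let $0<\Delta<1/12$ and let $\Phi:\Gamma_{\QQ_2}\to Q_8$ be a continuous homomorphism. Let $M_\Phi$ be the number of $Q_8$-extensions $\varphi$ with $\varphi|_{\Gamma_{\QQ_2}}=\Phi$ and $h_x(\varphi)\le X_x$ for all $x\in\{-1,i,j,k\}$. Then
\[
M_\Phi=\frac1{256}\,\mathfrak S\,\Pi+O_\Delta\big(\Pi\,Y^{-\Delta}\big).
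\]
\end{theorem}

These are Theorems 1.4 and 1.5 of \cite{Han26}. They are stated there for some $\Delta>0$, and the proof given there yields any $\Delta<1/510$.

The count reduces to a sum of products of Jacobi symbols in six variables. The difficulty is that the box may be extremely skew, so that a single factor $\log X_k$ can outweigh any power of $Y$. Hansen deals with this by distinguishing five ranges for the relative sizes of the $X_x$. Two of them are treated with a bilinear estimate of Friedlander and Iwaniec. In the other three, the hyperbola method leads to series resembling $L(1,\chi)$, whose mean values are then evaluated.

We make no case distinction on the $X_x$. The six variables sit on a hexagon, with one Jacobi symbol for each edge. Call a variable \emph{linked} if both it and one of its neighbours exceed $1$. Apart from degenerate terms, the terms with no linked variable are all equal to $1$, and they give the main term. We sort the others by the size $K$ of the \emph{largest linked variable}. Summing over this variable saves $K^{1/6}$. Both the coprimality conditions and the summation over dyadic ranges cost only powers of $\log K$, however large the unlinked variables are. The sum over $K$ is therefore geometric, and no logarithm of a long side ever appears. This argument is Proposition~\ref{prop:main}.

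The reduction to a character sum follows \cite{Han26}, although a direct twisting argument lets us do without the parametrization of \cite{KP23} and without tables of $2$-adic fields. Such sums were studied by Friedlander and Iwaniec \cite{FI10}. The idea of linked variables is adapted from Heath-Brown \cite{HB93} and Fouvry and Kl\"uners \cite{FK07}. The lemmas in Section~\ref{sec:lemmas} are variants of known ones and are proved in full.

\begin{remark}
Hansen combines Theorem~\ref{thm2} with the hyperbola method of Pieropan and Schindler \cite{PS24} to count $Q_8$-extensions by the product of their ramified primes \cite[Corollary 1.7]{Han26}. The leading constants are shown in \cite[Section 9]{Han26} to match the predictions of Loughran and Santens \cite{LS26}. Neither step depends on how the theorems are proved, and we do not repeat them.
\end{remark}

\section{Preliminaries and notation}

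All homomorphisms are continuous. For $a\in F^\times$, let $\chi_a:\Gamma_F\to\{\pm1\}$ be the character of $F(\sqrt a)/F$. We write $\legendre{a}{n}$ for the Jacobi symbol and $(a,b)_v$ for the Hilbert symbol, whose basic properties \cite[Chapter III]{Ser73} we use freely. Implied constants may depend on a small number $\varepsilon>0$, which may change from line to line.

If $Y<1$, the counts in both theorems are zero and the error terms absorb the main terms. We therefore assume $Y\ge1$.

For odd $n\ge1$ put
\[
\rho_a(n)=\sum_{d\mid n}\legendre ad .
\]
This function is multiplicative and satisfies $0\le\rho_a\le\tau$, where $\tau$ is the divisor function. For $K\ge1$, let $\tau_K(n)$ be the number of divisors $e\le K$ of $n$. For all $n,n'\in\NN$ and all $T>0$ we have
\begin{equation}\label{eq:tauK}
\tau_K(nn')\le\tau_K(n)\tau_K(n'),\qquad
\sum_{n\le T}\tau_K(n)\le\sum_{e\le K}\frac Te\ll T\log 2K .
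\end{equation}

The only result on character sums that we quote is the P\'olya--Vinogradov inequality \cite[Chapter 23]{Dav00}: the sum of a non-principal character modulo $q$ over any interval is $O(q^{1/2}\log q)$.

\section{Parametrization}

Let $V=Q_8/\{\pm1\}$ and let $F$ be $\QQ$ or $\QQ_2$. A homomorphism $\psi:\Gamma_F\to V$ amounts to a triple $(a_i,a_j,a_k)$ of square classes of $F$ with trivial product, where $\chi_{a_x}$ is the composite of $\psi$ with $V\to Q_8/\langle x\rangle\cong\{\pm1\}$. A \emph{lift} of $\psi$ is a homomorphism $\varphi:\Gamma_F\to Q_8$ that reduces to $\psi$. If $\varphi$ is one lift, then $t\mapsto\varphi\chi_t$ is a bijection from $F^\times/F^{\times2}$ to the set of all lifts.

The following criterion is due to Witt \cite{Wit36}. We recall the usual proof, which does not require $\psi$ to be surjective.

\begin{lemma}\label{lem:witt}
Put $\theta_v=(-a_i,-a_j)_v(-1,-1)_v$. For $F=\QQ_2$, the map $\psi$ has a lift if and only if $\theta_2=1$. For $F=\QQ$, it has a lift if and only if $\theta_v=1$ at every place $v$.
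\end{lemma}

\begin{proof}
Let $\xi_x:V\to\FF_2$ be the non-zero linear form that kills $x$. The class of $Q_8$ in $H^2(V,\FF_2)$ is $\xi_i^2+\xi_i\xi_j+\xi_j^2$, since this is the only class that is non-zero on all three subgroups of order $2$. A lift exists exactly when the pullback of this class along $\psi$ vanishes. In $H^2(\Gamma_F,\FF_2)=\operatorname{Br}(F)[2]$, the pullback is the product of quaternion algebras
\[
(a_i,a_i)(a_i,a_j)(a_j,a_j)=(-a_i,-a_j)(-1,-1).
\]
A Brauer class over $F$ is determined by its local invariants, and here these are the $\theta_v$.
\end{proof}

Now let $F=\QQ$ and represent the $a_x$ by square-free integers. The condition $\theta_\infty=1$ says that all three are positive, and we then call $\psi$ \emph{real}. Each prime divides either none or exactly two of the $a_x$. So the real $\psi$ are parametrized by
\begin{equation}\label{eq:param}
a_i=c_jc_k,\qquad a_j=c_ic_k,\qquad a_k=c_ic_j,
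\end{equation}
where $c_i,c_j,c_k$ are positive integers with square-free product. We write
\[
c_x=2^{\nu_x}b_x\ \text{ with $b_x$ odd},\qquad b=b_ib_jb_k,\qquad
w=\prod_{x\in\{i,j,k\}}\rho_{-a_x}(b_x).
\]
The next computation is essentially \cite[Lemma 5]{FLPS11}.

\begin{lemma}\label{lem:weight}
Suppose that $\psi$ is real and that its restriction to $\Gamma_{\QQ_2}$ has a lift. Then $w=\tau(b)$ if $\psi$ has a lift, and $w=0$ otherwise. In either case,
\begin{equation}\label{eq:product}
\prod_{x\in\{i,j,k\}}\legendre{-a_x}{b_x}=1 .
\end{equation}
\end{lemma}

\begin{proof}
We have $\theta_2=\theta_\infty=1$ by hypothesis, and $\theta_p=1$ for $p\nmid 2b$. Since $(-a,a)_v=1$ and $a_ia_ja_k$ is a square, $\theta_v$ is symmetric in $a_i,a_j,a_k$. If $p\mid b_x$, then $a_x$ is a unit at $p$ and the other two have valuation $1$, so $\theta_p=\legendre{-a_x}{p}$. Hence $w=\prod_{p\mid b}(1+\theta_p)$, and the first claim follows from Lemma~\ref{lem:witt}. The second is the product formula $\prod_v\theta_v=1$.
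\end{proof}

\section{Multi-heights and twists}

\begin{definition}\label{def:heights}
Let $\varphi:\Gamma_\QQ\to Q_8$ be a homomorphism and let $x\in\{-1,i,j,k\}$. The height $h_x(\varphi)$ is the product of the odd primes $p$ with $\varphi(I_p)=\langle x\rangle$, where $I_p$ is an inertia group at $p$.
\end{definition}

Since $Q_8$ is a $2$-group all of whose subgroups are normal, these are Gundlach's invariants.

\begin{lemma}\label{lem:twists}
Suppose that $\psi:\Gamma_\QQ\to V$ has a lift. Every lift has $h_x=b_x$ for $x\in\{i,j,k\}$, and its height $h_{-1}$ is coprime to $2b$. Moreover, there is a lift $\varphi_0$ such that, whenever $\mu^2(2bm)=1$, the lifts with $h_{-1}=m$ are exactly
\[
\varphi_0\chi_{sdm},\qquad s\in\{\pm1,\pm2\},\quad d\mid b,\quad d>0.
\]
\end{lemma}

\begin{proof}
Let $\varphi$ be a lift and $p$ an odd prime. For $x\in\{i,j,k\}$, the group $\varphi(I_p)$ lies in $\langle x\rangle$ if and only if $p\nmid a_x$. It therefore equals $\langle x\rangle$ if $p\mid b_x$, and lies in $\{\pm1\}$ if $p\nmid b$. In the latter case $\varphi|_{I_p}$ is one of the two homomorphisms $I_p\to\{\pm1\}$. Twisting by $\chi_t$, with $t$ square-free, exchanges these two precisely when $p\mid t$. Thus $\varphi_0=\varphi\chi_{h_{-1}(\varphi)}$ has $h_{-1}=1$, and $h_{-1}(\varphi_0\chi_t)$ is the product of the primes that divide $t$ but not $2b$.
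\end{proof}

\subsection{The local condition at \texorpdfstring{$2$}{2}}
Fix $\Phi:\Gamma_{\QQ_2}\to Q_8$ and let $\overline\Phi$ be its reduction to $V$. The condition $\psi|_{\Gamma_{\QQ_2}}=\overline\Phi$ prescribes $a_i$ and $a_j$ in $\QQ_2^\times/\QQ_2^{\times2}$. For real $\psi$, by \eqref{eq:param}, this is the same as prescribing $(\nu_i,\nu_j,\nu_k)$ together with $b_jb_k$ and $b_ib_k$ modulo $8$. The triples $\bb=(b_i,b_j,b_k)$ of odd positive integers that satisfy these two congruences form a set $\mathcal B$, which is a union of four residue classes modulo $8$.

The real $\psi$ that restrict to $\overline\Phi$ thus correspond bijectively to the $\bb\in\mathcal B$ with $b$ square-free. Lemma~\ref{lem:weight} applies to all of them, and we write $w=w(\bb)$.

\begin{lemma}\label{lem:local}
Let $\psi$ correspond to $\bb\in\mathcal B$, and let $\mu^2(2bm)=1$. The number of lifts $\varphi$ of $\psi$ with $h_{-1}(\varphi)=m$ and $\varphi|_{\Gamma_{\QQ_2}}=\Phi$ is at most $w(\bb)$ and equals
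\[
\frac12\,w(\bb)+\frac12\,\eta(\bb)\rho_2(b)\legendre2m ,
\]
where $\eta(\bb)\in\{0,\pm1\}$ does not depend on $m$.
\end{lemma}

\begin{proof}
If $\psi$ has no lift, then $w(\bb)=0$ and we take $\eta(\bb)=0$. Otherwise $w(\bb)=\tau(b)$, and $\varphi_0$ restricts to $\Phi\chi_\gamma$ for some $\gamma\in\QQ_2^\times$. By Lemma~\ref{lem:twists} we must count the pairs $(s,d)$ with $sdm\in\gamma\,\QQ_2^{\times2}$. The four values of $s$ represent the kernel of $(2,\cdot)_2$ on $\QQ_2^\times/\QQ_2^{\times2}$. So the number of pairs is
\[
\sum_{d\mid b}\frac12\Big(1+(2,\gamma)_2\legendre2{dm}\Big),
\]
and we take $\eta(\bb)=(2,\gamma)_2$.
\end{proof}

\section{Setting up the count}

Let $\mathcal A$ be the set of pairs $(m,\bb)\in\NN\times\mathcal B$ with
\[
m\le X_{-1},\qquad b_x\le X_x\ \text{ for }x\in\{i,j,k\},\qquad \mu^2(2bm)=1.
\]
Call $\bb$ \emph{degenerate} if at least two of its entries equal $1$, and let $\mathcal D\subseteq\mathcal A$ consist of the pairs with $\bb$ degenerate. Define
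\[
E_1=\sum_{\mathcal D}\big(1+w(\bb)\big),\qquad
E_2=\sum_{\mathcal A}\eta(\bb)\rho_2(b)\legendre2m,\qquad
S=\sum_{\mathcal A\setminus\mathcal D}\big(w(\bb)-2\big).
\]
If we drop surjectivity from the definition of $M_\Phi$, then by Lemma~\ref{lem:local} the count becomes $\frac12\sum_{\mathcal A}w(\bb)+\frac12E_2$. When $\bb$ is not degenerate, the image of any lift contains two of $\langle i\rangle,\langle j\rangle,\langle k\rangle$ and so is all of $Q_8$. Hence at most $E_1$ homomorphisms have been added, and
\begin{equation}\label{eq:M}
M_\Phi=\#\mathcal A+\tfrac12S+\tfrac12E_2+O(E_1).
\end{equation}

We now express $S$ as a character sum. The indices of a tuple $\bn=(n_1,\dots,n_6)\in\NN^6$ are read modulo $6$, as the vertices of a hexagon.

\begin{definition}
An index $r$ is \emph{linked} in $\bn$ if $n_r>1$ and $n_{r-1}n_{r+1}>1$. The tuple $\bn$ is \emph{linked} if it has a linked index.
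\end{definition}

\begin{lemma}\label{lem:hexagon}
There is a function $W$ of $\bn\bmod 8$, with $|W|\le1$, such that
\begin{equation}\label{eq:S}
S=\sum_{m\le X_{-1}}\ \sum_{\substack{\bn\textup{ linked, all $n_r$ odd}\\ n_1n_4\le X_i,\ n_2n_5\le X_j,\ n_3n_6\le X_k}}
\mu^2(2mn_1\cdots n_6)\,W(\bn)\prod_{r=1}^6\legendre{n_r}{n_{r+1}} .
\end{equation}
\end{lemma}

\begin{proof}
By definition,
\[
w(\bb)=\sum_{d_xf_x=b_x}\legendre{-a_i}{d_i}\legendre{-a_j}{d_j}\legendre{-a_k}{d_k}.
\]
Put $\bn=(d_i,f_j,d_k,f_i,d_j,f_k)$. Then $d_x$ is opposite to $f_x$, and the six edges join $d_x$ to $f_y$ for $x\ne y$. By \eqref{eq:param},
\[
\legendre{-a_i}{d_i}=\legendre{-2^{\nu_j+\nu_k}d_jd_k}{d_i}\legendre{f_jf_k}{d_i},
\]
and likewise for $j$ and $k$. By quadratic reciprocity, the summand is therefore $\prod_r\legendre{n_r}{n_{r+1}}$ times a sign that depends only on $\bn\bmod8$. Let $W$ be this sign multiplied by the indicator of $\bb\in\mathcal B$.

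If $\bn$ is linked, then $\bb$ is not degenerate. Conversely, let $\bb$ be non-degenerate and suppose that $\bn$ is not linked. The indices with $n_r>1$ are then pairwise non-adjacent and do not form a pair of opposite vertices, so they all have the same parity. This leaves two terms, the one with all $d_x=1$ and the one with all $f_x=1$. The first equals $1$, and so does the second by \eqref{eq:product}. Thus $w(\bb)-2$ is the sum of the linked terms.
\end{proof}

\section{Analytic lemmas}\label{sec:lemmas}

Part (i) of the following lemma is a variant of \cite[Lemma 2.3]{Mun14}; see also \cite[Lemma 6.2]{Han26}. The use of Cauchy's inequality in part (ii) goes back to Heilbronn \cite{Hei58}. What matters for us is that coprimality to $R$ costs only $\tau_K(R)$. A similar truncation is used for one error term in \cite[Lemma 7.1]{Han26}.

\begin{lemma}\label{lem:char}
Let $K\ge1$, let $J\subseteq(0,K]$ be an interval and let $R\in\NN$.
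\begin{enumerate}
\item[(i)] If $\chi$ is a non-principal character modulo $q$, then
\[
\sum_{\substack{n\in J\\(n,R)=1}}\mu^2(n)\chi(n)\ll\tau_K(R)\,K^{1/2}q^{1/4}(\log q)^{1/2}.
\]
\item[(ii)] If $u$ is odd and $Q\ge1$, then
\[
\sum_{\substack{1<q\le Q\\ \mu^2(2q)=1}}\ \Bigg|\sum_{\substack{n\in J,\ (n,R)=1\\ n\equiv u\bmod 8}}\mu^2(n)\legendre nq\Bigg|\ll\tau_K(R)\,QK^{5/6}\log2K .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By M\"obius inversion, the sum in (i) equals
\[
\sum_{\substack{e\mid R\\ e\le K}}\mu(e)\sum_{d\ge1}\mu(d)\sum_{\substack{n\in J\\ \operatorname{lcm}(d^2,e)\mid n}}\chi(n).
\]
Put $P=q^{1/2}\log q$. By P\'olya--Vinogradov and the trivial bound, the innermost sum is $O(\min\{P,K/d^2\})$. Summing this over $d$ gives $O(\sqrt{PK})$, which proves (i).

Let $U(q)$ be the inner sum in (ii). If $Q\le K^{4/3}$, we detect the congruence by characters modulo $8$. Their products with $\legendre{\cdot}{q}$ are non-principal modulo $8q$, so (i) gives $U(q)\ll\tau_K(R)K^{5/6}\log2K$. If $Q>K^{4/3}$, we use
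\[
\sum_{\substack{q\le Q\\ q\text{ odd}}}U(q)^2\le\sum_{n,n'\le K}\mu^2(n)\mu^2(n')\Bigg|\sum_{\substack{q\le Q\\ q\text{ odd}}}\legendre{nn'}q\Bigg|\ll QK+K^3\log2K .
\]
Indeed, for square-free $n\ne n'$ the sum over $q$ is that of a non-principal character modulo $4nn'$, and P\'olya--Vinogradov applies. The right side is $O(QK^{5/3}\log2K)$, so (ii) follows from Cauchy's inequality.
\end{proof}

\begin{lemma}\label{lem:rho}
For $a\in\{-1,\pm2\}$ and $T>0$, the sum of $\rho_a(n)$ over the odd $n\le T$ is $O(T)$.
\end{lemma}

\begin{proof}
Let $\chi$ be the non-principal character modulo $8$ given by $\legendre{a}{\cdot}$. The convolution $1*\chi$ is non-negative and agrees with $\rho_a$ on odd integers. So the sum is at most
\[
\sum_{d\le T}\chi(d)\lfloor T/d\rfloor=T\sum_{d\le T}\frac{\chi(d)}d+O(T)\ll T.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:squarefree}
Let $u_1,\dots,u_4$ be odd and let $T_1,\dots,T_4\ge T\ge1$. Then
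\[
\sum_{\substack{n_r\le T_r\\ n_r\equiv u_r\bmod8}}\mu^2(n_1n_2n_3n_4)=T_1T_2T_3T_4\big(8^{-4}\mathfrak S+O(T^{-1/2+\varepsilon})\big).
\]
\end{lemma}

\begin{proof}
Define $g$ on quadruples $\be$ of odd positive integers by
\[
\sum_{\be}\frac{g(\be)}{e_1^{s_1}\cdots e_4^{s_4}}=\prod_{p>2}\Bigg(\Big(1+\sum_{r=1}^4p^{-s_r}\Big)\prod_{r=1}^4(1-p^{-s_r})\Bigg).
\]
Then $\mu^2(n_1\cdots n_4)=\sum_{e_r\mid n_r}g(\be)$ for odd $n_r$. Put $\sigma=1/2+\varepsilon<1$. The Euler factor is a fixed polynomial in the $p^{-s_r}$ with no linear terms, so $\sum_{\be}|g(\be)|(e_1\cdots e_4)^{-\sigma}$ converges.

The number of multiples of $e_r$ up to $T_r$ in the class $u_r\bmod 8$ is $T_r/(8e_r)+O((T_r/e_r)^\sigma)$. This holds also when $e_r>T_r$. Multiplying the four counts, we find that our sum equals
\[
T_1T_2T_3T_4\sum_{\be}g(\be)\bigg(\frac{8^{-4}}{e_1\cdots e_4}+O\Big(\frac{T^{\sigma-1}}{(e_1\cdots e_4)^\sigma}\Big)\bigg).
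\]
The lemma follows, since $\sum_{\be}g(\be)/(e_1\cdots e_4)=\mathfrak S$.
\end{proof}

\section{Estimating the error terms}

We start with the two minor terms in \eqref{eq:M}. The treatment of $E_2$ is a shortened form of the one in \cite[Lemma 7.1]{Han26}.

\begin{lemma}\label{lem:minor}
We have $E_1\ll\Pi\,Y^{-2}$ and $E_2\ll\Pi\,Y^{-1/2+\varepsilon}$.
\end{lemma}

\begin{proof}
If $b_i=b_j=1$, then $a_k=2^{\nu_i+\nu_j}\in\{1,2\}$ and $w(\bb)=\rho_{-a_k}(b_k)$. By Lemma~\ref{lem:rho} and symmetry, $E_1\ll X_{-1}(X_i+X_j+X_k)\ll\Pi\,Y^{-2}$.

In $E_2$ we sum over $m$ using Lemma~\ref{lem:char}(i) with $K=X_{-1}$, $q=8$ and $R=b$. Together with \eqref{eq:tauK}, this gives
\[
E_2\ll K^{1/2}\prod_{x\in\{i,j,k\}}\ \sum_{\substack{n\le X_x\\ \mu^2(2n)=1}}\rho_2(n)\tau_K(n).
\]
Write $n=en'$ with $e\le K$, and use $\rho_2(n)\le\tau(e)\rho_2(n')$ and Lemma~\ref{lem:rho}. The sum over $n$ is then $\ll\sum_{e\le K}\tau(e)X_x/e\ll X_xK^\varepsilon$. Hence $E_2\ll\Pi\,X_{-1}^{-1/2+\varepsilon}$.
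\end{proof}

The next proposition is the heart of the proof.

\begin{proposition}\label{prop:main}
We have $S\ll\Pi\,Y^{-1/12+\varepsilon}$.
\end{proposition}

\begin{proof}
For $\bN\in\{1,2,4,\dots\}^6$, let $S(\bN)$ be the part of \eqref{eq:S} in which $N_r/2<n_r\le N_r$ for all $r$. Since $n_r=1$ exactly when $N_r=1$, the tuples $\bn$ and $\bN$ have the same linked indices. Put
\[
K=K(\bN)=\max\{N_r: r\text{ is linked in }\bN\}.
\]
By quadratic reciprocity, a rotation or reflection of the hexagon turns \eqref{eq:S} into a sum of the same form, with another $W$ and with $X_i,X_j,X_k$ permuted. It is therefore enough to bound $\sum|S(\bN)|$ over the $\bN$ with $N_1=K$ and $N_2>1$. For these, the indices $1$ and $2$ are linked. A neighbour of a linked index is either linked or has entry $1$, and so
\begin{equation}\label{eq:four}
N_6,\ N_1,\ N_2,\ N_3\le K .
\end{equation}

\emph{Step 1: a single box.} Fix $m,n_3,n_4,n_5$ and the class $u$ of $n_1$ modulo $8$. Put
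\[
R=mn_3n_4n_5,\qquad q=n_2n_6,\qquad J=\big(K/2,\ \min\{K,X_i/n_4\}\big].
\]
The variable $n_1$ runs over the class $u$ in $J$, a range that does not depend on $n_2$ or $n_6$. By reciprocity, the summand in \eqref{eq:S} is
\[
\mu^2(2q)\cdot\mathbf 1_{(n_1,R)=1}\,\mu^2(n_1)\legendre{n_1}q
\]
times a factor of absolute value at most $1$ that is independent of $n_1$. Here the Jacobi symbol takes care of the condition $(n_1,q)=1$. We have $1<q\le N_2N_6\le K^2$, and each $q$ comes from at most $\tau(q)\ll K^\varepsilon$ pairs $(n_2,n_6)$. By Lemma~\ref{lem:char}(ii), the sum over $n_6,n_1,n_2$ is
\[
\ll\tau_K(R)\,N_2N_6\,K^{5/6+\varepsilon}.
\]
We sum this over $u,m,n_3,n_4,n_5$ by means of \eqref{eq:tauK}, at the cost of $(\log 2K)^4$. Since $N_1=K$, the result is
\begin{equation}\label{eq:box}
S(\bN)\ll X_{-1}\,(N_1N_4)(N_2N_5)(N_3N_6)\,K^{-1/6+\varepsilon}.
\end{equation}

\emph{Step 2: summing the boxes.} Fix $K$. By \eqref{eq:four} there are $O((\log2K)^3)$ choices for $N_2,N_3,N_6$. If $S(\bN)\neq0$, then
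\[
N_1N_4\le4X_i,\qquad N_2N_5\le4X_j,\qquad N_3N_6\le\min\{K^2,4X_k\}.
\]
The sums of $N_1N_4$ over $N_4$ and of $N_2N_5$ over $N_5$ are geometric, so they are $O(X_i)$ and $O(X_j)$. Thus \eqref{eq:box} gives
\[
\sum|S(\bN)|\ll X_{-1}X_iX_j\sum_{K=2,4,8,\dots}K^{-1/6+\varepsilon}\min\{K^2,X_k\}.
\]
The terms of the last sum increase geometrically up to $K=X_k^{1/2}$ and decrease geometrically from there on. The right side is therefore $O(\Pi\,X_k^{-1/12+\varepsilon})$, and $X_k\ge Y$.
\end{proof}

\section{\texorpdfstring{Proof of Theorems \ref{thm1} and \ref{thm2}}{Proof of the theorems}}

\begin{proof}[Proof of Theorem~\ref{thm2}]
By \eqref{eq:M}, Lemma~\ref{lem:minor} and Proposition~\ref{prop:main},
\[
M_\Phi=\#\mathcal A+O\big(\Pi\,Y^{-1/12+\varepsilon}\big).
\]
In the definition of $\mathcal A$ there are four residue classes modulo $8$ for $m$ and four for $\bb$. So Lemma~\ref{lem:squarefree} gives
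\[
\#\mathcal A=\frac{16}{8^4}\,\mathfrak S\,\Pi+O\big(\Pi\,Y^{-1/2+\varepsilon}\big),
\]
and $16/8^4=1/256$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
We sum Theorem~\ref{thm2} over all $\Phi$. Since $(-1,-1)_2=-1$, Lemma~\ref{lem:witt} shows that a homomorphism $\Gamma_{\QQ_2}\to V$ has a lift exactly when $(-a_i,-a_j)_2=-1$. The Hilbert symbol is a non-degenerate pairing on the group $\QQ_2^\times/\QQ_2^{\times2}$ of order $8$. Hence there are $7$ choices for $a_i$ and then $4$ for $a_j$. Each of these $28$ homomorphisms has $8$ lifts. So there are $224$ maps $\Phi$, and $224/256=7/8$.
\end{proof}

\end{document}
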